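\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}
\allowdisplaybreaks[3]
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}

\title{The Size of Hudson's Ancestral Recombination Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the number of events generated by Hudson's algorithm, the standard exact method for simulating the genealogy of $n$ chromosomes of scaled length $R$. Simulations had suggested quadratic growth in $R$. We prove that the number of recombination events is
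\[
\frac{R^2}{2\log^2R}\Big(\log\log R+\log\log\log R+\log\frac{6(n-1)}{n+1}-1+o(1)\Big)+O(R\log n)
\]
in $L^1$ as $R\to\infty$, uniformly in $n$. Moreover, the number of lineages is self-averaging and dies out along a logistic curve whose shape does not depend on the sample size, and the amount of material per lineage is asymptotically exponential.
\end{abstract}

\section{Introduction}
Traced backwards in time, the genetic material in a sample of chromosomes is split between parents by recombination and brought together by common ancestry. Hudson \cite{H83} described this in 1983 by a process of fragmentation and coalescence. His process underlies the simulators \texttt{ms} and \texttt{msprime} \cite{H02,KEM,B22}, and the graph that it draws is known as the little ancestral recombination graph. The cost of generating it for long chromosomes has motivated widely used approximations \cite{MC}. Yet a basic question has remained open: how large is the graph?

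Kelleher, Etheridge and McVean \cite{KEM} point to three unknowns in the analysis of the algorithm. These are the expected maximum number of lineages, the distribution of ancestral material among them and, most importantly, the expected number of events. Their simulations of the last quantity are well fitted by a quadratic in the length of the chromosome, and depend very weakly on the size of the sample. This suggests a second question, namely whether the behaviour for long chromosomes is universal in the sample size.

We find the asymptotics of all three quantities. The number of events turns out to be subquadratic, and the sample size first appears in the fourth term of its expansion. The method comes from the work of Kyprianou, Pagett and Rogers \cite{KPR} on fragmentation-coalescence processes without spatial structure. They observe that, when coalescence rates do not depend on cluster sizes, the generator acts on the empirical generating function by a closed formula with a small error. The coalescence term in that formula is monotone, so Gronwall's inequality gives self-averaging. We apply this idea to the generating functions of all subintervals of the chromosome at once, with the logarithm of the length of the interval in the role of time.

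\subsection{Hudson's Fragmentation-Coalescence Process}\label{model}
Fix $n\geq2$ and $R>0$. Points of $[0,R)$ are called \emph{sites}. A \emph{lineage} is a non-empty finite union $A$ of intervals $[a,b)\subset[0,R)$, and $|A|$ denotes its Lebesgue measure. The process starts from $n$ copies of $[0,R)$ and has two kinds of events.
\begin{enumerate}
\item Each lineage $A$ is cut at $x\in(\inf A,\sup A)$ at rate $dx$, into $A\cap[0,x)$ and $A\cap[x,R)$.
\item Each pair of lineages $A,B$ merges at rate $1$. The result is $A\cup B$ with all sites removed that belong to no third lineage. It is discarded if it is empty.
\end{enumerate}
The usual scaled recombination rate is $\rho=2R$. A site is removed, or \emph{dies}, when it finds its most recent common ancestor. Until then at least two lineages carry it, so a merger only removes sites of $A\cap B$. We write $N(t)$ for the number of lineages at time $t$, $\cR$ for the total number of cuts and $\cC$ for the total number of mergers. The cuts and mergers are the internal vertices of the graph. We write $\lambda(t)$ for the expected number of lineages carrying a given site at time $t$.

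Two standard properties will be used. The first is \emph{consistency}. For an interval $I$ of length $L$, the non-empty traces $A\cap I$ evolve autonomously, as a translate of the process with parameters $(n,L)$. This is immediate from the rates.

The second is the \emph{labelled construction}. Let the $i$th initial lineage hold particles $(i,x)$, $x\in[0,R)$. Merge each pair of lineages at rate $1$, cut each lineage at rate $dx$, and never remove particles. Call $x$ alive as long as its $n$ particles are not all in one lineage. Recording the living sites represented in each lineage, and dropping empty sets, gives Hudson's process. Forgetting some labels gives the process for a smaller sample. Under this coupling $N(t)$ is non-decreasing in $n$.

For an interval $I$ and a parameter $s>0$, we define the number of lineages and the empirical generating function on $I$ by
\begin{equation*}
N_I(t)=\#\{A:A\cap I\neq\emptyset\},\qquad G_I(t)=\sum_A\big(1-e^{-s|A\cap I|}\big),
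\end{equation*}
where $A$ runs over the lineages at time $t$. We write $N_L$ and $G_L$ when $I=[0,L)$. Note that $G_I\leq N_I$ and $G_I\leq sn|I|$.

\subsection{Main Results}
Throughout the paper,
\begin{equation*}
\ell=\log R,\qquad c_n=\frac{3(n-1)}{n+1},\qquad \tau=\log\ell+\log\log\ell+\log(2c_n).
\end{equation*}
The first theorem describes the number of lineages from shortly after the start of the process until its extinction.

\begin{theorem}\label{thm1}
As $R\to\infty$,
\begin{equation*}
\sup_{n\geq2}\ \sup_{t\geq\ell^{-1/2}}\E\bigg[\Big(\frac{\ell}{R}N(t)-\frac{1}{1+e^{t-\tau}}\Big)^2\bigg]\to0.
\end{equation*}
Furthermore, for each fixed $n$ we have $\frac{\ell}{R}\,\E[\max_{t\geq0}N(t)]\to1$.
\end{theorem}

The second theorem, our principal result, gives the size of the graph.

\begin{theorem}\label{thm2}
There are an absolute constant $C$ and a function $\varepsilon(R)$, tending to $0$ as $R\to\infty$, such that for all large $R$ and all $n\geq2$,
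\begin{equation*}
\E\Big|\cR-\frac{R^2}{2\ell^2}(\tau-1)\Big|\leq\varepsilon(R)\frac{R^2}{\ell^2}+CR\log n.
\end{equation*}
The same holds with $\cC-n$ in place of $\cR$.
\end{theorem}

Since $R\log n=o(n+R^2/\ell^2)$ uniformly in $n$, the following is immediate.

\begin{corollary}
As $R\to\infty$, uniformly in $n\geq2$,
\begin{equation*}
\frac{\cR+\cC}{n+R^2\log\log R/\log^2R}\to1\quad\text{in }L^1.
\end{equation*}
\end{corollary}

\begin{remark}
We count events. The computational cost of one event depends on the data structures used. The correction to $R^2$ varies slowly, which is consistent with the quality of the quadratic fits in \cite{KEM}.
\end{remark}

The last theorem says how the ancestral material is shared among the lineages.

\begin{theorem}\label{thm3}
Fix $n\geq2$ and $U>0$, and let $t=t(R)\in[1,\tau+U]$. As $R\to\infty$, the empirical distribution of $|A|/(\lambda(t)\ell+1/t)$ over the lineages $A$ at time $t$ converges weakly, in probability, to the exponential distribution of mean one.
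\end{theorem}

The following informal picture may help. Two short lineages at a large distance $y$ merge at rate $1$ and separate at rate $y$, so they are joined for about a fraction $1/y$ of the time. The density $\nu$ of lineages seen in a window of length $L$ should therefore obey $d\nu/d\log L=-\nu^2$. This is Smoluchowski's equation for the cluster density with a constant kernel, run for time $\log L$. At a late time $t$, a proportion $c_ne^{-t}$ of the sites is alive. They form stretches of mean length $1/t$, each carried by two lineages, so the initial density is $2c_nte^{-t}$. This predicts
\begin{equation*}
N(t)\approx\frac{R}{\ell+e^t/(2c_nt)},
\end{equation*}
and the two terms in the denominator balance near time $\tau$. Mergers occur at rate about $N(t)^2/2$, and integrating this rate gives Theorem \ref{thm2}.

\subsection{Earlier work}
Two related counts are classical. The expected number of cuts that fall inside ancestral material is $2R\sum_{j<n}1/j$, by Hudson and Kaplan \cite{HK}. Theorem \ref{thm2} shows that for fixed $n$ almost all cuts fall in the gaps of lineages instead. In the `big' graph of Griffiths and Marjoram \cite{GM}, which also follows lineages without ancestral material, the expected number of events grows exponentially in $R$; see also \cite{EG}. For Hudson's graph, quadratic estimates and fits are discussed in \cite{HSW,KEM,B22}. We are not aware of an earlier determination of its order of growth.

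If one starts from a single chromosome and never removes sites, one obtains a recurrent process of partitions. Its equilibrium number of ancestors was studied by Wiuf and Hein \cite{WH}, whose simulations indicated the order $R/\log R$, and by Derrida and Jung-Muller \cite{DJM}. The latter introduced a mean-field theory for it, and the idea of closing the balance between cuts and mergers, as in \eqref{mu} below, should be credited to them. Lambert, Mir\'o Pina and Schertzer \cite{LMS} identified the logarithmic scale of this equilibrium. They proved that the length of the block containing the leftmost site, divided by $\log R$, is asymptotically exponential. Our problem is a transient one: the size of the graph is decided by how the process dies out.

The chain for two loci in Lemma \ref{lem:two} is standard \cite{H83,SC}. Lemma \ref{lem:var} is a simple mixing estimate along the chromosome, of the kind proved for trees by Depperschmidt, Pardoux and Pfaffelhuber \cite{DPP}. All the estimates that we need are proved below.

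\section{Long chromosome limit}
We write $C$ for absolute constants and $C_n$ for constants depending only on $n$. The generator is denoted by $\cA$. Since $N(t)$ is dominated by a Yule process of rate $R$, all its moments are locally bounded in time, which justifies each use of Dynkin's formula.

For a function $H$ of intervals, put
\begin{equation*}
\cF H_I=\int_I\big(H_{I\cap(-\infty,x)}+H_{I\cap[x,\infty)}-H_I\big)\,dx.
\end{equation*}
If $H_I=f(|I|)$ this becomes
\begin{equation*}
\cF f(L)=2\int_0^Lf(x)\,dx-Lf(L).
\end{equation*}
We use Gronwall's inequality in the following form.

\begin{lemma}[Comparison]\label{lem:comp}
Let $u:[t_1,t_2]\times(0,R]\to\mathbb{R}$ be bounded, measurable and continuously differentiable in its first variable, with $u(t_1,\cdot)\leq0$. Suppose that for some $K\geq0$ we have $\partial_tu\leq\cF u+Ku$ wherever $u>0$. Then $u\leq0$.
\end{lemma}
\begin{proof}
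The positive part satisfies
\[
u_+(t,L)\leq\int_{t_1}^t\Big(2\int_0^Lu_+(r,x)\,dx+Ku_+(r,L)\Big)dr.
\]
By iteration, $u_+\leq\|u\|_\infty(2R+K)^j(t-t_1)^j/j!$ for every $j$.
\end{proof}

The goal of this section is Proposition \ref{prop}, which says that the mean of the generating function on short intervals determines its value on the whole chromosome. To prove it, we show that a smoothed distance between $G_L$ and a mean-field profile satisfies a linear inequality to which Lemma \ref{lem:comp} applies.

\subsection{Mean-Field Calculation}
\begin{lemma}\label{lem:gen}
Let $I$ have length $L$. The count $N_I$ increases by one at rate $\cF N_I\leq LN_I$, and decreases by one or two at total rate $\binom{N_I}{2}$. The function $G_I$ jumps only when $N_I$ does, by at most $2$, and
\begin{equation}\label{gen}
\cA G_I=\cF G_I-\tfrac12G_I^2+\beta_I,\qquad|\beta_I|\leq sn^2L.
\end{equation}
\end{lemma}
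\begin{proof}
By consistency we may take $I=[0,L)$ to be the whole chromosome. Let $\phi(y)=1-e^{-sy}$. Cutting $A$ at $x$ changes $G_I$ by
\[
\phi(|A\cap[0,x)|)+\phi(|A\cap[x,L)|)-\phi(|A|),
\]
and this expression vanishes for $x\notin(\inf A,\sup A)$. Summing over $A$ and integrating over $x$ gives $\cF G_I$. The same calculation with $\mathbf 1_{y>0}$ in place of $\phi$ gives the rate of cuts. The remaining statements about jumps are clear.

Since $\phi(y+y')-\phi(y)-\phi(y')=-\phi(y)\phi(y')$, mergers would contribute exactly $-\frac12G_I^2+\frac12\sum_A\phi(|A|)^2$ if they conserved length. Here $\sum_A\phi(|A|)^2\leq snL$. In fact the merger of $A$ and $B$ loses a length of at most $2|A\cap B|$, which lowers $G_I$ by at most a further $2s|A\cap B|$. Each site lies in at most $n$ lineages, so the sum of $|A\cap B|$ over pairs is at most $\binom n2L$. This proves \eqref{gen}.
\end{proof}

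Equation \eqref{gen} suggests looking for solutions of $\cF m=m^2/2$. For $\gamma>0$ put
\begin{equation*}
m(L)=\frac{L}{1/\gamma+\log(1+L)}.
\end{equation*}
We claim that
\begin{equation}\label{res}
0\leq\gamma L-m(L)\leq\gamma^2L\log(1+L),\qquad\big|\cF m-\tfrac12m^2\big|\leq\gamma^2L+\gamma^3L^2.
\end{equation}
The first bound is clear. For the second, let $\nu(x)=m(x)/x\leq\gamma$ and $w=\log\frac{1+L}{1+x}$, so that $0\leq w\leq\log(L/x)$ for $x\leq L$. Then
\[
\cF m(L)=2\int_0^Lx\big(\nu(x)-\nu(L)\big)dx,\qquad\nu(x)-\nu(L)=w\nu(L)^2+w^2\nu(L)^2\nu(x).
\]
The claim follows from
\begin{equation}\label{int}
2\int_0^Lxw\,dx=\frac{L^2}{2}-L+\log(1+L),\qquad2\int_0^Lxw^2dx\leq\frac{L^2}{2}.
\end{equation}

For upper bounds on $N_L$ we use the increasing function $\mu:[0,\infty)\to[1,\infty)$ defined by $L=\mu\log\mu-(\mu-1)/2$. We have $\mu'=1/(\log\mu+1/2)$ and $\int_0^L\mu=\frac12\mu^2\log\mu$, so that
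\begin{equation}\label{mu}
\cF\mu=\tfrac12\mu(\mu-1).
\end{equation}
The function $\mu$ is concave, and hence $a\mu(L/a)$ increases with $a$. Also
\begin{equation}\label{mubd}
\mu(L)\leq1+2L,\qquad L/\mu(L)=\log L+O(\log\log L)\quad\text{as }L\to\infty.
\end{equation}

\begin{lemma}\label{lem:mom}
For every integer $p\geq3$ and all $n$, $L$ and $t$,
\begin{equation*}
\|N_L(t)\|_p\leq a\,\mu(L/a)\leq a+2L,\qquad\text{where }a=a(t)=6p+\frac{2n}{nt+2}.
\end{equation*}
\end{lemma}
\begin{proof}
Put $X_I=N_I+2p$ and $X=X_{[0,L)}$. As $X\geq2p$, Taylor's theorem gives
\[
(X+1)^p-X^p\leq pX^{p-1}+p^2X^{p-2},\qquad X^p-(X-1)^p\geq pX^{p-1}-\tfrac12p^2X^{p-2}.
\]
The rate of upward jumps equals $\cF X-2pL$ and is at most $LX$. The rate of downward jumps lies between $X^2/2-(2p+\frac12)X$ and $X^2/2$. Therefore
\[
\cA X^p\leq pX^{p-1}\big(\cF X-\tfrac12X^2+3pX\big).
\]
Let $v(t,L)=\|X(t)\|_p$. H\"older's inequality and consistency give $\E[X^{p-1}\cF X]\leq v^{p-1}\cF v$, and $\E X^{p+1}\geq v^{p+1}$. Hence
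\[
\partial_tv\leq\cF v-\tfrac12v^2+3pv.
\]
Now let $\bar v=a\mu(L/a)$. By \eqref{mu}, $\cF\bar v=\bar v(\bar v-a)/2$. We also have $0\geq a'=-(a-6p)^2/2\geq-a(a-6p)/2$ and $\mu'\geq0$. Thus
\[
\partial_t\bar v\geq\frac{a'}{a}\bar v\geq\Big(3p-\frac a2\Big)\bar v=\cF\bar v-\tfrac12\bar v^2+3p\bar v.
\]
At time zero, $v=n+2p\leq\bar v$. Lemma \ref{lem:comp} applied to $v-\bar v$ completes the proof.
\end{proof}

Set $t_0=\ell^{-1/2}$. By \eqref{mubd}, for large $R$,
\begin{equation}\label{upper}
\frac{\ell}{R}\|N(t)\|_p\leq1+C\frac{\log\ell}{\ell}\qquad\text{whenever }a(t)\leq\ell^3.
\end{equation}
For $p=3$ this covers all $t\geq t_0$ and all $n$.

\subsection{Self-averaging}
We work in a time window of length $\delta=1/\ell$, and treat intervals of length up to $L_0=\ell^{12}$ as short. The next lemma carries a bound from short intervals to the whole chromosome.

\begin{lemma}\label{lem:lin}
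Let $h:[t-\delta,t]\times(0,R]\to\mathbb{R}$ have the regularity required in Lemma \ref{lem:comp}, and let $\alpha,\eta\geq0$. Suppose that
\begin{enumerate}
\item[(i)] $h(r,L)\leq\alpha L+\ell^9$ for $L\leq L_0$ and all $r$;
\item[(ii)] $h(t-\delta,L)\leq L^2$ for $L>L_0$;
\item[(iii)] $\partial_rh\leq\cF h+\eta L^2$ wherever $L>L_0$ and $h>0$.
\end{enumerate}
Then $h(t,R)/R\leq\alpha+5\eta\ell+5\ell^{-2}$, provided that $R$ exceeds an absolute constant.
\end{lemma}
\begin{proof}
Define
\[
\bar h(r,L)=\alpha L+\ell^9+4(\eta+\ell^{-3})L\log(1+L)+L^2e^{-(r-t+\delta)L_0/3}.
\]
The operator $\cF$ sends the functions $1$, $L$, $L^2$ to $L$, $0$, $-L^3/3$ respectively. By \eqref{int} it sends $L\log(1+L)$ to a function that is at most $-L^2/4$ for $L\geq4$. Consequently $\partial_r\bar h\geq\cF\bar h+\eta L^2$ for $L>L_0$. Also $h\leq\bar h$ when $L\leq L_0$ or $r=t-\delta$. Lemma \ref{lem:comp} gives $h\leq\bar h$, and we evaluate at $(t,R)$.
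\end{proof}

To verify (i) we need distant parts of the chromosome to be weakly correlated.

\begin{lemma}\label{lem:var}
For an integer $L\geq1$ let $W_L=\sum_{j=0}^{L-1}G_{[j,j+1)}$. Then
\[
\operatorname{Var}W_L(t)\leq C_ns^2(1+t)L\log(1+L).
\]
\end{lemma}
\begin{proof}
Let $I,J$ be unit intervals separated by a gap of length $y\geq1$, and let $Z$ be the number of lineages meeting both. The martingales $\E[G_I(t)\mid\text{state at }r]$ and $\E[G_J(t)\mid\text{state at }r]$, $r\leq t$, have finite variation and take values in $[0,sn]$. By consistency, each jumps only when the corresponding trace changes. The two traces change together only when two of the $Z$ shared lineages merge. The covariance is the expected sum of the products of simultaneous jumps, so
\[
|\operatorname{Cov}(G_I(t),G_J(t))|\leq s^2n^2\int_0^t\E\binom{Z(r)}{2}dr.
\]
Cuts in the gap lower $Z$ by one at rate $yZ$, and no cut raises it. Mergers raise it by at most one, at rate at most $N_IN_J$. Since $Z\leq N_I$, Lemma \ref{lem:mom} gives
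\[
\frac{d}{dr}\E\binom Z2\leq-2y\,\E\binom Z2+\E[N_I^2N_J]\leq-2y\,\E\binom Z2+C_n.
\]
On integrating, we find that the covariance is at most $C_ns^2(1+t)/y$ in absolute value. For equal or adjacent intervals it is at most $s^2n^2$. Summing over pairs proves the lemma.
\end{proof}

\begin{proposition}\label{prop}
Fix $n$ and let $R$ be large enough, depending only on $n$. Let $t\in[\delta,\ell]$, $s,\theta\in(0,\ell]$ and $\varepsilon\geq0$. Suppose that
\begin{equation}\label{seed}
\Big|\frac{\ell}{L}\E G_L(r)-\theta\Big|\leq\varepsilon\qquad\text{for }1\leq L\leq L_0,\quad r\in[t-\delta,t].
\end{equation}
Then
\begin{equation*}
\E\Big|\frac{\ell}{R}G_R(t)-\frac{\theta}{1+\theta}\Big|\leq3\varepsilon+C(1+\theta^3)\frac{\log\ell}{\ell}.
\end{equation*}
\end{proposition}
\begin{proof}
Take $\gamma=\theta/\ell\leq1$ in the definition of $m$, and set
\[
D_I=G_I-m(|I|),\qquad\Phi(L,y)=\sqrt{y^2+\ell^{-4}L^2},\qquad\Phi_I=\Phi(|I|,D_I).
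\]
By consistency, $h(r,L)=\E\Phi_I(r)$ depends on $I$ only through its length $L$. We check the hypotheses of Lemma \ref{lem:lin}.

For an integer $L\leq L_0$ we have $G_L\leq W_L$ by subadditivity, and $\E W_L=L\,\E G_1$. So \eqref{seed} yields
\[
\E|G_L-\gamma L|\leq\E(W_L-G_L)+|\E W_L-\gamma L|+\E|W_L-\E W_L|\leq\frac{3\varepsilon L}{\ell}+\sqrt{\operatorname{Var}W_L}.
\]
The last term is at most $\ell^8$ by Lemma \ref{lem:var}. Rounding a general $L$ down to an integer changes $G_L-\gamma L$ by at most $sn+1$. In view of \eqref{res}, (i) holds with
\[
\alpha=3\varepsilon/\ell+\gamma^2\log(1+L_0)+\ell^{-2}.
\]
Hypothesis (ii) holds because $h\leq(sn+2)L$.

For (iii), let $|I|=L>L_0$ and write $\Phi'=\partial_y\Phi(L,D_I)\in[-1,1]$. Since $0\leq\partial_y^2\Phi\leq\ell^2/L$, Taylor's theorem and Lemma \ref{lem:gen} give
\begin{equation}\label{APhi}
\cA\Phi_I\leq\Phi'\,\cF D_I-\tfrac12\Phi'\,(G_I^2-m^2)+\big|\cF m-\tfrac12m^2\big|+|\beta_I|+\frac{2\ell^2}{L}(LN_I+N_I^2).
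\end{equation}
The second term is non-positive, because $\Phi'$ has the sign of $G_I-m$. As in \cite{KPR}, we discard it.

For the first term, note that $\Phi$ is a norm on $\mathbb{R}^2$. Hence $\Phi_J\geq\nabla\Phi(L,D_I)\cdot(|J|,D_J)$ for every interval $J$, with equality when $J=I$. If $I$ is cut into $J$ and $J'$, then $|J|+|J'|=L$, and so
\[
\Phi_J+\Phi_{J'}-\Phi_I\geq\Phi'\,(D_J+D_{J'}-D_I).
\]
Integrating over the position of the cut shows that $\Phi'\,\cF D_I\leq\cF\Phi_I$.

By \eqref{gen}, \eqref{res} and Lemma \ref{lem:mom}, the last three terms of \eqref{APhi} have total expectation at most $\gamma^3L^2+C_n\ell^2L$. As $L>\ell^{12}$, (iii) holds with $\eta=(1+\theta^3)\ell^{-3}$.

Lemma \ref{lem:lin} now bounds $\E|G_R(t)-m(R)|\leq h(t,R)$. Since $\ell m(R)/R$ differs from $\theta/(1+\theta)$ by at most $1/R$, the result follows.
\end{proof}

\section{Universal Extinction Profile}
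It remains to compute the means in \eqref{seed}. These depend on the geometry of the living material on short intervals.

\subsection{The Surviving Material}
The number $K(t)$ of lineages carrying a given site falls from $j$ to $j-1$ at rate $\binom j2$ for $j\geq3$, and from $2$ to $0$ at rate $1$. The time $T$ at which it reaches $2$ is a sum of independent exponential variables, so
\begin{equation*}
\E e^T=\prod_{j=3}^n\frac{j(j-1)}{(j-2)(j+1)}=c_n,\qquad\E e^{2T}\leq C,\qquad\PP(K(t)=2)=e^{-t}\,\E[e^T;T\leq t].
\end{equation*}
Similarly $\PP(K(t)>0)\leq c_ne^{-t}$. Lemma \ref{lem:mom} gives $\E K(1)^2\leq C$, and then the Markov property at time $1$ gives
\begin{equation}\label{K3}
\E[K(t)^2;T>t]\leq Ce^{-2t}\qquad(t\geq1).
\end{equation}
For $\lambda(t)=\E K(t)$ we thus have
\begin{equation}\label{lam}
2e^{-t}\leq\lambda(t)\leq3ne^{-t},\qquad|\lambda'(t)|\leq n\lambda(t),\qquad\lim_{t\to\infty}e^t\lambda(t)=2c_n.
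\end{equation}

\begin{lemma}\label{lem:seg}
For all $n$, all $L$ and $t\geq1$, we have $\E N_L(t)\leq\big(2c_nLt+C(1+L)\big)e^{-t}$.
\end{lemma}
\begin{proof}
A lineage meeting $[0,L)$ either carries the site $0$ or has a connected component with left endpoint in $(0,L)$. By \eqref{K3}, the expected number of the first kind is at most $Ce^{-t}$.

Write $x^-$ for the sites immediately to the left of $x$. A left endpoint at $x$ can exist only after a lineage carrying $x$ has been cut there. Such cuts occur at rate $K(r)\,dx\,dr$, and almost surely no position is cut twice. Suppose that the cut happens when $K(r)=j$. It leaves a lineage $A$ carrying $x$ but not $x^-$, a lineage $B$ carrying $x^-$ but not $x$, and $j-1$ lineages carrying both. We estimate the expected number of left endpoints at $x$ after a further time $u$.

If $j=2$, the first merger among these three lineages comes at rate $3$, and until then there is one left endpoint. If this merger involves $A$, there are none afterwards. Otherwise $x^-$ dies, and there are two until $x$ dies. The expected number is
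\[
e^{-3u}+2\int_0^ue^{-3w}e^{-(u-w)}dw=e^{-u}.
\]

Let $j\geq3$. While $x^-$ is alive there is at most one left endpoint at $x$. Once $x^-$ is dead, the $j-1$ shared lineages have all merged, so there are at most two. There are none after the successor of $A$ has merged with another lineage carrying $x$. The probability that it avoids this while $K$ falls from $j$ to $i\geq2$ is
\[
\prod_{k=i+1}^j\Big(1-\frac2k\Big)=\frac{i(i-1)}{j(j-1)}.
\]
The expected number of endpoints, multiplied by the rate $j$ of the cut, is therefore at most $\E[K(r+u)^2\mid K(r)=j]$.

Altogether, the expected number of left endpoints in $(0,L)$ at time $t$ is at most
\[
L\int_0^t\Big(2\PP(K(r)=2)e^{-(t-r)}+\E[K(t)^2;T>r]\Big)dr\leq2c_nLte^{-t}+L\,\E[K(t)^2(T\wedge t)].
\]
By \eqref{K3}, the last expectation is at most $4e^{-t}\E[Te^T]+Cte^{-2t}\leq Ce^{-t}$.
\end{proof}

Let $g(t,y)$ be the expected number of lineages at time $t$ that carry both of the sites $x$ and $x+y$. Let $g^\circ(t,y)\leq g(t,y)$ be the expected number that contain all of $[x,x+y]$. Neither depends on $x$ or $R$.

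\begin{lemma}\label{lem:two}
Fix $n$. For all $t,y>0$,
\begin{equation}\label{gbd}
g(t,y)\leq C_ne^{-t}\Big(e^{-yt/2}+\frac{e^{-t/2}}{1+y}\Big).
\end{equation}
If $t\to\infty$ and $yt\to w\in[0,\infty)$, then both $e^tg(t,y)$ and $e^tg^\circ(t,y)$ tend to $2c_ne^{-w}$.
\end{lemma}
\begin{proof}
In the labelled construction, follow two particles at $x$ and two at $x+y$, and kill the system when either of these pairs meets. Let $p_i(t)$ be the probability that the system has not been killed and that exactly $i$ lineages hold one of these particles from each site. Then
\[
p_2'=-(1+2y)p_2+p_1,\qquad p_1'=2yp_2-(3+y)p_1+4p_0,\qquad p_0'=yp_1-6p_0.
\]
The combinations $f=p_0+p_1+\frac32p_2$ and $k=2p_2+p_1$ satisfy
\begin{equation}\label{fk}
f'\leq-\big(1+\tfrac12(y\wedge1)\big)f,\qquad k'=-(1+y)k+4p_0.
\end{equation}
Whatever the initial state, for $y\leq1$ we get $k\leq2f\leq3e^{-t-yt/2}$. For $y\geq1$ we get $p_0\leq\frac32e^{-3t/2}$, and then
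\[
k\leq2e^{-(1+y)t}+\frac{6e^{-3t/2}}{y-1/2}.
\]
Every lineage counted by $g$ is counted by $k$ for at least one of the $\binom n2^2$ choices of particles. This proves \eqref{gbd}.

For the limit, first take $n=2$, so that $g=k$ and $p_2(0)=1$. We have $p_2\leq e^{-t}$ and $(p_0+p_1)'\leq2yp_2-2(p_0+p_1)$. Hence $p_1\leq2ye^{-t}$, and then $p_0\leq\frac25y^2e^{-t}$. By \eqref{fk}, $e^tg\leq2e^{-yt}+2y^2t$.

To bound $g^\circ$ from below, consider the trace on $[x,x+y]$ and kill it on leaving the following two states: two full copies, or one full copy and two complementary intervals. Their probabilities $q_2$ and $q_1$ obey
\[
q_2'=-(1+2y)q_2+q_1,\qquad q_1'=2yq_2-(3+2y)q_1.
\]
So $q_2\leq e^{-t}$, $q_1\leq ye^{-t}$ and $(2q_2+q_1)'=-(1+y)(2q_2+q_1)-yq_1$. As $g^\circ\geq2q_2+q_1$, we conclude that for $n=2$,
\begin{equation}\label{n2}
2e^{-yt}-y^2t\leq e^tg^\circ(t,y)\leq e^tg(t,y)\leq2e^{-yt}+2y^2t.
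\end{equation}

For general $n$, the trace on $[x,x+y]$ consists of full copies until its first cut, at time $\zeta$ say. Up to time $T\wedge\zeta$ we may construct it from the death chain $K$ and a clock of rate $yK$, so that $\PP(\zeta<T\mid K)\leq nyT$. We apply the strong Markov property at $T\wedge\zeta$ to either of $g$ and $g^\circ$. The event $\{T\wedge\zeta>t\}$ contributes at most $Cne^{-2t}$. By \eqref{lam}, the event $\{\zeta<T,\ \zeta\leq t\}$ contributes at most
\[
3ne^{-t}\,\E[e^T;\zeta<T]\leq Cn^2ye^{-t}.
\]
Both contributions are $o(e^{-t})$. On the remaining event the process restarts at time $T$ from two full copies. By \eqref{n2} and dominated convergence, its contribution multiplied by $e^t$ tends to $2e^{-w}\E e^T=2c_ne^{-w}$.
\end{proof}

We can now evaluate the generating function, both before and during extinction. Put
\[
z(t)=\frac{e^t}{\ell\log\ell}+\ell^{-1/3},\qquad\text{so that}\qquad e^{t-\tau}\leq z(t)\leq6e^{t-\tau}+\ell^{-1/3}.
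\]

\begin{lemma}\label{lem:G}
Fix $n$.
\begin{enumerate}
\item[(a)] Let $R$ be large, $t\geq t_0$, $z(t)\leq1$ and $0<\theta\leq\ell^{1/12}$. With $s=\theta/(\lambda(t)\ell)$,
\[
\E\Big|\frac{\ell}{R}G_R(t)-\frac{\theta}{1+\theta}\Big|\leq C_n(1+\theta^2)z(t).
\]
\item[(b)] Let $R,t\to\infty$ with $2c_n\ell te^{-t}\to\kappa\in(0,\infty)$, and fix $\sigma>0$. With $s=\sigma t$,
\[
\frac{\ell}{R}G_R(t)\to\frac{\kappa\sigma}{1+\sigma+\kappa\sigma}\quad\text{in }L^1.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
In both parts $t\in[\delta,\ell]$ and $s\leq\ell$ for large $R$, so Proposition \ref{prop} is available. Let $1\leq L\leq L_0$ and $r\in[t-\delta,t]$, and note that $r\geq t/2$. As before, $\phi(y)=1-e^{-sy}$.

(a) Since $0\leq sy-\phi(y)\leq s^2y^2/2$, the bound \eqref{gbd} gives
\[
0\leq s\lambda(r)L-\E G_L(r)\leq s^2L\int_0^Lg(r,y)\,dy\leq C_ns^2Le^{-t}\Big(\frac1t+e^{-t/2}\log\ell\Big).
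\]
By \eqref{lam}, $s\leq\theta e^t/(2\ell)$ and $|\lambda(r)/\lambda(t)-1|\leq C_n/\ell$. Hence \eqref{seed} holds with
\[
\varepsilon=C_n\frac{\theta}{\ell}+C_n\theta^2\Big(\frac{e^t}{t\ell}+\frac{e^{t/2}\log\ell}{\ell}\Big).
\]
We have $e^t/(t\ell)\leq2z(t)$ if $t\geq\frac12\log\ell$, and $e^t/(t\ell)\leq e\ell^{-1/2}$ if $t_0\leq t\leq\frac12\log\ell$. Moreover $e^t\leq\ell\log\ell$, so $e^{t/2}\ell^{-1}\log\ell\leq C\ell^{-1/3}$. Therefore $\varepsilon\leq C_n(1+\theta^2)z(t)$. The other error term in Proposition \ref{prop} is at most $Cz(t)$.

(b) Here $t/\log\ell\to1$. Let $G^\circ=\sum_J\phi(|J|)$, where $J$ runs over the connected components of all the sets $A\cap[0,L)$ at time $r$. The identity
\[
\phi(b)=sb-s^2\int_0^\infty e^{-sy}(b-y)_+\,dy
\]
shows that
\[
\E G^\circ=s\lambda(r)L-s^2\int_0^Le^{-sy}(L-y)\,g^\circ(r,y)\,dy.
\]
Substitute $y=w/t$. By \eqref{lam}, Lemma \ref{lem:two} and dominated convergence, along any choice of $L$ and $r$ in the stated ranges,
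\[
\frac{\E G^\circ}{Lte^{-t}}\to2c_n\Big(\sigma-\frac{\sigma^2}{1+\sigma}\Big)=\frac{2c_n\sigma}{1+\sigma}.
\]
Next, Bonferroni's inequality gives $0\leq\sum_i\phi(b_i)-\phi(\sum_ib_i)\leq s^2\sum_{i<j}b_ib_j$ for $b_i\geq0$. We apply it to the components of each lineage. The expected number of lineages carrying $x$ and $x+y$ in different components is $g-g^\circ$, so
\[
0\leq\frac{\E G^\circ-\E G_L(r)}{Lte^{-t}}\leq\sigma^2\int_0^{L_0t}e^t(g-g^\circ)(r,w/t)\,dw.
\]
By Lemma \ref{lem:two}, the integrand tends to zero pointwise and is at most
\[
C_ne^{-w/4}+\frac{C_ne^{-t/2}}{1+w/t}.
\]
The second summand has integral $C_nte^{-t/2}\log(1+L_0)\to0$. Dominated convergence applies to the minimum of the integrand and the first summand. Thus \eqref{seed} holds with $\theta=\kappa\sigma/(1+\sigma)$ and $\varepsilon\to0$, and Proposition \ref{prop} gives the claim.
\end{proof}

\subsection{Counting Lineages and Events}
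Write
\[
\xi(t)=\frac{\ell}{R}N(t),\qquad\pi(t)=\frac{1}{1+e^{t-\tau}},\qquad\Delta(t)=\E\big|\xi(t)^2-\pi(t)^2\big|.
\]

\begin{lemma}\label{lem:Delta}
As $R\to\infty$, both $\sup_{t\geq t_0}\Delta(t)$ and $\int_{t_0}^\infty\Delta(t)\,dt$ tend to zero, uniformly in $n$.
\end{lemma}
\begin{proof}
\emph{Before extinction.} Let $t_0\leq t\leq\tau$ and $z=z(t)$. If $z\leq1$, apply Lemma \ref{lem:G}(a) to a subsample of size two, with $\theta=z^{-1/4}$. Since $N(t)$ is monotone in the sample size and dominates $G_R(t)$,
\[
\E(1-\xi)_+\leq\frac{1}{1+\theta}+C(1+\theta^2)z\leq Cz^{1/4}.
\]
The final bound is trivial if $z>1$. Together with \eqref{upper} it gives
\[
\E|\xi^2-1|=\E\xi^2-1+2\E(1-\xi^2)_+\leq Cz^{1/4}.
\]
As $1-\pi^2\leq2e^{t-\tau}$, we obtain
\begin{equation}\label{before}
\Delta(t)\leq Ce^{-(\tau-t)/4}+C\ell^{-1/12}\qquad(t_0\leq t\leq\tau).
\end{equation}

\emph{After extinction.} For $t\geq\tau$, Lemma \ref{lem:seg} gives $\E\xi\leq C\ell te^{-t}\leq C(1+t-\tau)e^{\tau-t}$. Now $\E\xi^2\leq(\E\xi\,\E\xi^3)^{1/2}$, and $\E\xi^3\leq C$ by \eqref{upper}. Hence
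\begin{equation}\label{after}
\Delta(t)\leq Ce^{-(t-\tau)/4}\qquad(t\geq\tau).
\end{equation}

\emph{During extinction.} Because of \eqref{before}, \eqref{after} and $\tau\ell^{-1/12}\to0$, it suffices to show that $\Delta(t)\to0$ along any sequence of triples $(R,n,t)$ with $R\to\infty$ and $t-\tau\to u\in\mathbb{R}$. We may assume that $n$ is either constant or tends to infinity, and we let $c=\lim c_n$. With $\kappa=e^{-u}$ we have $2c_n\ell te^{-t}\to\kappa$ and $\pi(t)\to\kappa/(1+\kappa)$.

For an upper bound, let $f(r,L)=\E N_L(r)$, take $\gamma=\kappa/\ell$ in the definition of $m$, and put $h=f-m$. By Lemma \ref{lem:seg},
\[
f(r,L)\leq C+(\kappa+o(1))L/\ell
\]
uniformly in $L$ and $r\in[t-\delta,t]$. By \eqref{res}, hypotheses (i) and (ii) of Lemma \ref{lem:lin} hold with $\alpha=o(1/\ell)$. Lemma \ref{lem:gen} and Jensen's inequality give $\partial_rf\leq\cF f-(f^2-f)/2$. So where $h>0$ and $L>L_0$,
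\[
\partial_rh\leq\cF h+\big|\cF m-\tfrac12m^2\big|+\tfrac12f\leq\cF h+(1+\kappa^3)\ell^{-3}L^2.
\]
Lemma \ref{lem:lin} yields $\limsup\E\xi(t)\leq\kappa/(1+\kappa)$.

For a lower bound, fix $n'$ with $2\leq n'\leq n$ eventually. Apply Lemma \ref{lem:G}(b) to a subsample of size $n'$, with $\kappa'=\kappa c_{n'}/c$ in place of $\kappa$. This gives
\[
\E\Big(\frac{\kappa'\sigma}{1+\sigma+\kappa'\sigma}-\xi(t)\Big)_+\to0.
\]
We can take $\sigma$ arbitrarily large and $c_{n'}$ arbitrarily close to $c$. Combined with the upper bound, this shows that $\xi(t)\to\kappa/(1+\kappa)$ in $L^1$. Since $\xi(t)$ is bounded in $L^3$, it follows that $\Delta(t)\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
The first statement follows from Lemma \ref{lem:Delta}, because $(\xi-\pi)^2\leq|\xi^2-\pi^2|$. At $t=1$ it also gives the lower bound for the expected maximum.

For the upper bound, fix $n$ and $\varepsilon>0$. Let $M=\lceil(1+\varepsilon)R/\ell\rceil$, which exceeds $n$ for large $R$. Then $(\max_tN(t)-M)_+$ is at most the number of cuts that occur while $N\geq M$, so
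\[
\E\big(\max_tN(t)-M\big)_+\leq R\int_0^\infty\E[N(t);N(t)\geq M]\,dt.
\]
With $p=\lceil\ell^2\rceil$, the bound \eqref{upper} holds at all times. The integrand is then at most
\[
M\big(\|N(t)\|_p/M\big)^p\leq M(1+\varepsilon/2)^{-p}.
\]
We use this for $t\leq\ell^2$ and Lemma \ref{lem:seg} for $t>\ell^2$. Both contributions tend to zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $\cD$ be the number of mergers whose result is discarded. We indicate counts of events in a time interval by appending the interval.

A discarded merger involves two equal lineages whose sites belong to no third lineage. No lineage is in two such pairs, so these mergers occur at rate at most $N/2$. By Lemma \ref{lem:mom} with $p=3$ for $t\leq1$, and Lemma \ref{lem:seg} for $t\geq1$,
\begin{equation}\label{intN}
2\E\cD\leq\int_0^\infty\E N(t)\,dt\leq C(R+\log n).
\end{equation}
In particular the process dies out. Counting lineages gives $\cC-n=\cR-\cD$, so it is enough to treat $\cR$. It also gives
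\[
\cR=\cR[0,1/R]-N(1/R)+\cD(1/R,\infty)+\cC(1/R,t_0]+\cC(t_0,\infty).
\]
Cuts occur at rate at most $RN$. By Lemma \ref{lem:mom},
\[
\E\cR[0,1/R]\leq R\int_0^{1/R}\Big(18+\frac{2n}{nt+2}+2R\Big)dt\leq CR\log n,\qquad\E N(1/R)\leq CR.
\]
The same lemma and \eqref{mubd} give $\|N(t)\|_3\leq CR$ for $t\geq1/R$, and $\|N(t)\|_3\leq CR/\ell$ for $t\geq R^{-1/2}$. Therefore
\[
\E\cC(1/R,t_0]\leq CR^{3/2}+Ct_0R^2/\ell^2=o(R^2/\ell^2).
\]

The last term $\cC(t_0,\infty)$ has compensator
\[
\Lambda=\int_{t_0}^\infty\binom{N(t)}{2}dt=\frac{R^2}{2\ell^2}\int_{t_0}^\infty\xi(t)^2dt-\frac12\int_{t_0}^\infty N(t)\,dt.
\]
A primitive of $(1+e^u)^{-2}$ is $u-\log(1+e^u)+(1+e^u)^{-1}$, so
\[
\int_{t_0}^\infty\pi(t)^2dt=\tau-1+o(1).
\]
By Lemma \ref{lem:Delta} and \eqref{intN},
\[
\E\Big|\Lambda-\frac{R^2}{2\ell^2}(\tau-1)\Big|\leq o(R^2/\ell^2)+C(R+\log n).
\]
Finally, $\E[(\cC(t_0,\infty)-\Lambda)^2]=\E\Lambda\leq CR^2$. All the $o(\cdot)$ terms are uniform in $n$, and adding the estimates proves the theorem.
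\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Let $b=\lambda(t)\ell+1/t$. By the continuity theorem for Laplace transforms, it suffices to show that $G_R(t)/N(t)\to q/(1+q)$ in probability when $s=q/b$, for each $q>0$. As $G_R$ is monotone in $s$ and the limit is continuous in $q$, we may use any $s$ with $sb\to q$. Passing to subsequences leaves two cases.

If $t-\tau\to-\infty$, then $z(t)\to0$ and $t\lambda(t)\ell\geq2\ell te^{-t}\to\infty$. Take $s=q/(\lambda(t)\ell)$. Lemma \ref{lem:G}(a) gives $\ell G_R(t)/R\to q/(1+q)$, and Theorem \ref{thm1} gives $\xi(t)\to1$.

If $t-\tau\to u\in\mathbb{R}$, put $\kappa=e^{-u}$. Then $tb\to1+\kappa$ by \eqref{lam}. Take $s=\sigma t$ with $\sigma=q/(1+\kappa)$. By Lemma \ref{lem:G}(b) and Theorem \ref{thm1},
\[
\frac{G_R(t)}{N(t)}\to\frac{\kappa\sigma}{1+\sigma+\kappa\sigma}\cdot\frac{1+\kappa}{\kappa}=\frac{q}{1+q}
\]
in probability.
\end{proof}

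\end{document}
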